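\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\Sp{\operatorname{Sp}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Id{\operatorname{Id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{On the characterization of convex symplectic paths and cocycles\\ by their indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear Hamiltonian systems
\[
\frac{\mathrm{d}\gamma}{\mathrm{d}t}=JA(\varphi^tx)\gamma
\]
driven by a flow $\varphi^t$ on a closed manifold, and ask when a symplectic change of variables makes $A$ positive definite. Suppose that the flow has finitely many periodic orbits below each period. We prove that such a change exists if and only if the mean index is uniformly positive and every periodic orbit has Maslov-type index at least $n$. For periodic systems we prove a full converse of the Sturm comparison theorem: two systems can be ordered pointwise if and only if their $\omega$-indices are ordered. As a corollary, the linearized flow of a non-degenerate star-shaped hypersurface is convex in some global symplectic frame exactly when the hypersurface is dynamically convex and has uniformly positive mean index.
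\end{abstract}

\section{Introduction}
\subsection{The model and the main question}
Let $\varphi^t$ be a smooth flow without rest points on a closed manifold $X$ of dimension $d$, and let $A$ be a smooth map from $X$ to the real symmetric $2n\times 2n$ matrices. We are concerned with the system
\begin{equation}\label{eq:system}
\frac{\mathrm{d}\gamma}{\mathrm{d}t}(t,x)=JA(\varphi^tx)\gamma(t,x),\qquad \gamma(0,x)=\Id,\qquad J=\begin{bmatrix}0&\Id_n\\-\Id_n&0\end{bmatrix}.
\end{equation}
We regard $\gamma(t,x)$ as an element of the universal covering group $G$ of $\Sp(2n,\R)$. Periodic systems correspond to $X=\R/\Z$, and quasi-periodic ones to linear flows on tori. The main example is a compact, smooth, strictly star-shaped hypersurface $\Sigma=\{H=\frac12\}\subset\R^{2n}$, with $H$ positively homogeneous of degree two. There $X=\Sigma$, the flow is generated by $J\nabla H$, and $A=H''$.

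The system, or a symplectic path, is called \emph{convex} if its coefficient matrix $A$ is positive definite. This notion depends on the coordinates. A smooth map $P:X\to G$ replaces $\gamma$ and $A$ by
\begin{equation}\label{eq:gauge}
\gamma^P(t,x)=P(\varphi^tx)\gamma(t,x)P(x)^{-1},\qquad A^P=-J\dot PP^{-1}+P^{-T}AP^{-1},
\end{equation}
where the dot is the derivative along the flow. Floquet multipliers, Krein types, indices and Lyapunov exponents do not change. So the real content of a convexity assumption is the answer to the following question: \emph{which systems become convex after a change of variables?}

Many necessary conditions are known. Along a convex path, Krein definite eigenvalues move on the unit circle $U$ in the direction given by their type. The branching at a Krein indefinite eigenvalue was described by Krein and Lyubarskii \cite{KL62} for linear perturbations, and by Chang, Long and Wang \cite{CLW17} for $C^1$ paths. The accumulated effect of these local rules is recorded by the $\omega$-indices $i_\omega(g)$ and the nullities $\nu_\omega(g)$ of $g\in G$, where $\omega\in U$; see Bott \cite{Bot56}, Ekeland \cite{Eke90} and Long \cite{Lon99,Lon02}. Their average is the mean index $\hat i(g)$. A convex system satisfies
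\begin{gather}
i_1(\gamma(\tau,x))\geq n\quad\text{for every periodic point $x$, where $\tau$ is its minimal period},\label{eq:dc}\\
\liminf_{t\to+\infty}\ \min_{x\in X}\ \frac1t\,\hat i(\gamma(t,x))>0.\label{eq:mean}
\end{gather}

For a hypersurface, \eqref{eq:dc} says that the lower Conley--Zehnder index of every prime closed characteristic is at least $n+1$. This is the \emph{dynamical convexity} of Hofer, Wysocki and Zehnder \cite{HWZ98}. It can replace convexity in many theorems, for instance in the multiplicity theorem of \c{C}ineli, Ginzburg and G\"urel \cite{CGG24}. On the other hand, Chaidez and Edtmair \cite{CE22} showed that it does not imply convexity up to symplectomorphism. In the presence of a symmetry, convexity even imposes further index inequalities, see \cite{GM21,AM21}.

We prove that, when no symmetry has to be respected, convexity imposes nothing on the linear system beyond \eqref{eq:dc} and \eqref{eq:mean}. Our only assumption on the flow is that
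\begin{equation}\label{eq:finite}
\text{for every $T$, there are finitely many periodic orbits of period at most $T$.}
\end{equation}
It holds for non-degenerate hypersurfaces, and for all hypersurfaces with finitely many closed characteristics.

\begin{theorem}\label{thm:surface}
Let $\Sigma\subset\R^{2n}$, $n\geq2$, be a star-shaped hypersurface satisfying \eqref{eq:finite}. There is a smooth map $P:\Sigma\to\Sp(2n,\R)$ such that all the paths $t\mapsto P(\varphi^tx)\,\mathrm{d}\varphi^t(x)$, $x\in\Sigma$, are convex if and only if $\Sigma$ is dynamically convex and satisfies \eqref{eq:mean}.
\end{theorem}

Since $\Sigma$ is simply connected, every such $P$ lifts to $G$. Thus Theorem~\ref{thm:surface} is a special case of part b) of our main result.

\begin{theorem}\label{thm:main}
Let $\gamma$, $\gamma_0$, $\gamma_1$ be the solutions of \eqref{eq:system} with coefficients $A$, $A_0$, $A_1$.
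\begin{itemize}
\item[a)] Let $X=\R/\Z$ with the unit speed flow, and put $g_j=\gamma_j(1,0)$. The following are equivalent.
\begin{itemize}
\item[i)] There is a smooth $P:X\to G$ such that $A_1^P-A_0$ is positive definite everywhere.
\item[ii)] There is a convex path in $G$ from $g_0$ to a conjugate of $g_1$.
\item[iii)] $i_\omega(g_0)+\nu_\omega(g_0)\leq i_\omega(g_1)$ for all $\omega\in U$.
\end{itemize}
\item[b)] Assume \eqref{eq:finite}. There is a smooth $P:X\to G$ such that $A^P$ is positive definite everywhere if and only if \eqref{eq:dc} and \eqref{eq:mean} hold.
\item[c)] Assume that the flow has no periodic orbit and that
\[
\liminf_{t\to+\infty}\ \min_{x\in X}\ \frac1t\big(\hat i(\gamma_1(t,x))-\hat i(\gamma_0(t,x))\big)>0.
\]
Then there is a smooth $P:X\to G$ such that $A_1^P-A_0$ is positive definite everywhere.
\end{itemize}
\end{theorem}

Along a single closed characteristic, the change of frame can be realized by a convex hypersurface.

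\begin{corollary}\label{cor:orbit}
Let $x$ be a prime closed characteristic of period $\tau$ on a star-shaped hypersurface in $\R^{2n}$, $n\geq2$. The conjugacy class of $\gamma(\tau,x)$ in $G$ occurs for a prime closed characteristic of some smooth, compact, strictly convex hypersurface if and only if $i_1(\gamma(\tau,x))\geq n$.
\end{corollary}

\begin{remark}
Part a) makes no assumption on multiplicities, Jordan blocks or Krein types. It is a global counterpart of \cite{KL62,CLW17}: it determines all the conjugacy classes that convex paths can reach from a given element. In parts b) and c), no relation between the mean index and the Lyapunov exponents is required, and the dynamics on $X$ may be arbitrarily complicated.
\end{remark}

\begin{remark}
Our results concern the linearized flow. The frame $P$ in Theorem~\ref{thm:surface} is not claimed to be the derivative of a symplectomorphism, and we do not settle the open multiplicity and stability problems for closed characteristics. Theorem~\ref{thm:surface} rather delimits what the theory of convex paths can contribute to them. For general systems, neither of \eqref{eq:dc} and \eqref{eq:mean} implies the other. For example, take $A=0$ over an irrational flow, or the sum of a slow positive rotation and a hyperbolic block of index zero over a circle. We do not know whether \eqref{eq:dc} implies \eqref{eq:mean} for hypersurfaces.
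\end{remark}

The closest earlier work is that of Lalonde and McDuff \cite{LM97}. They studied how convex paths move conjugacy classes, noticed the freedom of the eigenvalues off $U$, and described the endpoints of short convex paths from the identity. The case $A_0=0$ of part a) is close to their theorem, and Lemma~\ref{lem:hyp} follows their ideas. The order defined on $G$ by convex paths was studied by Eliashberg and Polterovich \cite{EP00}. That it is governed by the mean index up to a bounded error is a special case of results of Ben Simon and Hartnick \cite{BH12}. Mean indices over general flows go back to Ruelle \cite{Rue85}.

The proof of a) is an induction which removes eigenvalues from $U$ by Krein collisions. For b), one has to solve a differential inequality along all orbits at once, and it is not convex in the unknown $P$. We replace it by an integral inequality, expressed through a non-negative and almost additive \emph{defect} of a path. We then lower the defect in long flow boxes, a bounded number of times. Three ideas here are borrowed. Homotopies with tracks of bounded length are due to Calder and Siegel \cite{CS80}. The gradual replacement of an initial segment by a short path is used by Nabutovsky and Rotman \cite{NR13}. Covers by long flow boxes are due to Bartels, L\"uck and Reich \cite{BLR08} and to Kasprowski and R\"uping \cite{KR17}. We prove the versions that we need.

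\subsection{Organization of the paper}
Section~\ref{sect:pre} contains the notation and the basic properties of the indices and of the defect. Section~\ref{sect:a} is devoted to Theorem~\ref{thm:main} a) and Corollary~\ref{cor:orbit}, and Section~\ref{sect:b} to Theorem~\ref{thm:main} b) and c). Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sect:pre}
\subsection{Notations and definitions}
\begin{itemize}
\item We write $G_n$ for $G$ when the dimension matters, and $1$ for its unit. The eigenvalues of $g\in G$ are those of the underlying matrix. We call $g$ \emph{hyperbolic} if it has no eigenvalue on $U$.
\item The symplectic direct sum is $\diamond:G_k\times G_l\to G_{k+l}$. For $\theta\in\R$ we put $R(\theta)=e^{\theta J}\in G_1$. The kernel of $G\to\Sp(2n,\R)$ is generated by $R(2\pi)\diamond1$.
\item For a symmetric matrix $A$, we write $A>0$ if it is positive definite. Its extreme eigenvalues are $\lambda_{\min}(A)$ and $\lambda_{\max}(A)$.
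\item The \emph{generator} of an absolutely continuous path $\Gamma$ in $G$ is the symmetric matrix $A_\Gamma=-J\dot\Gamma\Gamma^{-1}$. For pointwise products,
\begin{equation}\label{eq:product}
A_{\Gamma_1\Gamma_2}=A_{\Gamma_1}+\Gamma_1^{-T}A_{\Gamma_2}\Gamma_1^{-1}.
\end{equation}
\item We write $g<h$ if there is a smooth convex path in $G$ from $g$ to $h$. We write $g\prec h$ if $g<PhP^{-1}$ for some $P\in G$.
\item We write $g\ll h$ if $i_\omega(g)+\nu_\omega(g)\leq i_\omega(h)$ for all $\omega\in U$, where $\nu_\omega(g)=\dim_{\mathbb{C}}\ker(g-\omega\Id)$.
\end{itemize}

By \eqref{eq:product}, convex paths stay convex under left and right translations, under pointwise products, and under multiplication by paths that are $C^1$-close to $1$. Hence $<$ is bi-invariant, transitive, and open in $G\times G$. It follows that $\prec$ is transitive and open, and depends only on conjugacy classes. Both relations are preserved by $\diamond$.

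\subsection{Properties of the indices}
We use the following standard facts about the $\omega$-index; see \cite{Lon99}, \cite[Chapters 5, 6, 8 and 9]{Lon02} and, for crossing forms, \cite{RS93}. The sign of $J$ in \cite{Lon02} is opposite to ours, and we orient the index so that it increases along convex paths.
\begin{itemize}
\item[(I1)] The integer $i_\omega(g)$ is invariant under conjugation and additive under $\diamond$. Also $i_{\bar\omega}=i_\omega$. Multiplication by $R(2\pi)\diamond1$ adds $2$ to it.
\item[(I2)] On $U\times G$, the function $i_\omega(g)$ is lower semicontinuous and $i_\omega(g)+\nu_\omega(g)$ is upper semicontinuous.
\item[(I3)] If $g<h$, then $g\ll h$.
\item[(I4)] If $\omega=e^{\sqrt{-1}\alpha}$ with $\alpha\in[0,\pi]$ is not an eigenvalue of $R(\theta)$, then
\[
i_\omega(R(\theta))=\Big\lfloor\frac{\theta-\alpha}{2\pi}\Big\rfloor+\Big\lfloor\frac{\theta+\alpha}{2\pi}\Big\rfloor+1.
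\]
For the unit of $G_n$, we have $i_1=-n$ and $i_\omega=0$ when $\omega\neq1$.
\end{itemize}
By (I2), the relation $\ll$ is open, and the index is locally constant where the nullity vanishes. In particular, a hyperbolic element $k$ has the same index $i(k)$ for all $\omega$.

The mean index $\hat i(g)$ is the average of $i_\omega(g)$ over $U$. We put $\rho=\frac{\pi}{n}\hat i$. This function is continuous and invariant under conjugation, and $\rho(e^{\theta J})=\theta$. It changes sign under the automorphism of $G$ induced by conjugation with $\diag(\Id_n,-\Id_n)$. Finally, it is a quasimorphism \cite{BG92}: there is $C_0=C_0(n)$ such that
\begin{equation}\label{eq:quasi}
|\rho(gh)-\rho(g)-\rho(h)|\leq C_0\qquad\text{for all }g,h\in G.
\end{equation}
Consequently, for fixed $P$, the difference $\rho(\gamma^P(t,x))-\rho(\gamma(t,x))$ is bounded on $\R\times X$.

\subsection{The defect of a path}
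For an absolutely continuous path $\Gamma:[a,b]\to G$, we define
\[
\delta(\Gamma)=\rho\big(\Gamma(b)\Gamma(a)^{-1}\big)-\int_a^b\lambda_{\min}(A_\Gamma(t))\dd t.
\]
The defect is unchanged by right translations and by increasing affine changes of time. It is continuous in the $W^{1,1}$ topology.

\begin{lemma}\label{lem:defect}
We have $\delta(\Gamma)\geq0$. If $\Gamma$ is cut into $k$ consecutive pieces, then $\delta(\Gamma)$ differs from the sum of their defects by at most $(k-1)C_0$. In particular, every subpath has defect at most $\delta(\Gamma)+2C_0$.
\end{lemma}
\begin{proof}
By continuity we may assume that $\Gamma$ is smooth, and by translation that $\Gamma(a)=1$. Take any smooth $\theta$ with $\theta(a)=0$ and $\dot\theta<\lambda_{\min}(A_\Gamma)$. By \eqref{eq:product}, the path $e^{-\theta J}\Gamma$ is convex. So $e^{\theta(b)J}<\Gamma(b)$, and (I3) gives $\theta(b)\leq\rho(\Gamma(b))$. Taking the supremum over $\theta$ proves the first assertion. The second follows from \eqref{eq:quasi}, and the third from the first two.
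\end{proof}

The next lemma turns integral inequalities into pointwise ones.

\begin{lemma}\label{lem:average}
Let $b:X\to\R$ be continuous. Suppose that for some $S>0$,
\[
\int_0^S\big(\lambda_{\min}(A)-b\big)(\varphi^tx)\dd t>0\qquad\text{for all }x\in X.
\]
Then there is a smooth $\theta:X\to\R$ such that $P=e^{\theta J}$ satisfies $\lambda_{\min}(A^P)>b$ everywhere.
\end{lemma}
\begin{proof}
Choose a smooth function $m\leq\lambda_{\min}(A)-b$ whose integrals over these orbit segments are still positive. Put $\theta(x)=\frac1S\int_0^S(S-t)\,m(\varphi^tx)\dd t$. Integration by parts gives $m(x)+\dot\theta(x)=\frac1S\int_0^Sm(\varphi^tx)\dd t>0$. Since $e^{\theta J}$ is orthogonal, $\lambda_{\min}(A^P)=\lambda_{\min}(A)+\dot\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} a)}\label{sect:a}
The main point is that $g\ll h$ implies $g\prec h$. We view the two index functions as staircases over $[0,\pi]$, one below the other. Along a convex path the steps move so as to raise the staircase, and a valley is filled when its two walls collide. We fill valleys of the lower staircase, and remove peaks of the upper one, as long as the order allows it. When this stops, the two staircases have the same shape, and the remaining steps can be slid into place. Each collision leaves a hyperbolic block behind, so we start with these blocks.

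\subsection{Hyperbolic elements}
\begin{lemma}\label{lem:hyp}
If $k,k'\in G$ are hyperbolic and $i(k)\leq i(k')$, then $k\prec k'$.
\end{lemma}
\begin{proof}
The stable and unstable spaces of $k$ are transverse Lagrangian subspaces. After a conjugation, the matrix of $k$ is therefore $\diag(B,B^{-T})$ with $\|B\|<1$. Let $S=\diag(-\Id_n,\Id_n)$. At $t=0$, the path $e^{tJS}ke^{-tJS}$ has generator
\[
S-k^{-T}Sk^{-1}=\diag(B^{-T}B^{-1}-\Id_n,\ \Id_n-BB^T)>0.
\]
Thus $k\prec k$. By openness, any two elements near $k$ are related by $\prec$. By transitivity, so are any two elements of one path component of the set of hyperbolic elements.

Fix $\varepsilon>0$ and put $h_j=R(j\pi)\exp\diag(-\varepsilon,\varepsilon)\in G_1$ for $j\in\Z$. By (I2) and (I4), $i(h_j)=j$. The invertible matrices $B$ with $\|B\|<1$ form two path components, distinguished by the sign of $\det B$. Hence every hyperbolic element is joined, through hyperbolic elements, to some $h_j\diamond h_0\diamond\cdots\diamond h_0$, and $j$ is its index. This proves the lemma when $i(k)=i(k')$.

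Finally, $R(j\pi)<R(j'\pi)$ for $j<j'$. So $h_j<h_{j'}$ when $\varepsilon$ is small. Together with $h_0\prec h_0$, this gives the general case.
\end{proof}

\subsection{Regular elements and their profiles}
Call $g$ \emph{regular} if all its eigenvalues on $U$ are simple. Regular elements are dense. They do not have the eigenvalues $\pm1$, whose multiplicities are always even. A regular element is conjugate to
\begin{equation}\label{eq:normal}
R(\theta_1)\diamond\cdots\diamond R(\theta_m)\diamond k,
\end{equation}
where $\theta_j\notin\pi\Z$ and $k\in G_{n-m}$ is hyperbolic. The factor $k$ is absent if $m=n$.

The \emph{profile} of $g$ is the function $f_g(\alpha)=i_\omega(g)$, where $\omega=e^{\sqrt{-1}\alpha}$ and $\alpha\in[0,\pi]$. We also put $\bar f_g(\alpha)=i_\omega(g)+\nu_\omega(g)$, so that $g\ll h$ means $\bar f_g\leq f_h$.

By (I4), the profile has $m$ jumps, at distinct points $\alpha_j\in(0,\pi)$. It steps down by one at $\alpha_j$ if $\theta_j\equiv\alpha_j$, and up by one if $\theta_j\equiv-\alpha_j$ modulo $2\pi$. By (I2), at a jump $f_g$ takes the lower value and $\bar f_g$ the upper value. Increasing $\theta_j$ moves a downward jump to the right and an upward jump to the left.

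\begin{lemma}\label{lem:slide}
Let $g,h$ be regular with $f_g(0)=f_h(0)$. Suppose that their jumps can be paired so that each downward jump of $h$ lies strictly to the right of a downward partner, and each upward jump of $h$ lies strictly to the left of an upward partner. Then $g\prec h$.
\end{lemma}
\begin{proof}
Write $g$ as in \eqref{eq:normal}. Add to each $\theta_j$ the distance from its jump to the partner, and call the result $\theta_j'>\theta_j$. Then $g'=R(\theta_1')\diamond\cdots\diamond R(\theta_m')\diamond k$ has the same profile as $h$.

If $m=n$, then $g'$ and $h$ cover conjugate matrices and have equal indices. By (I1) they are conjugate, and $g<g'$ finishes the proof. If $m<n$, then $h$ is conjugate to $R(\theta_1')\diamond\cdots\diamond R(\theta_m')\diamond k'$ with $k'$ hyperbolic, since multiples of $2\pi$ can be moved into the last factor. Comparing profiles gives $i(k')=i(k)$, and Lemma~\ref{lem:hyp} applies.
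\end{proof}

The jumps cut $[0,\pi]$ into closed intervals. If there is at least one jump, we call such an interval a \emph{valley} if the profile is higher on all adjacent intervals, and a \emph{peak} if it is lower on all of them. Its \emph{height} is the value of the profile in its interior.

\begin{lemma}\label{lem:fill}
Let $g,h$ be regular with $g\ll h$.
\begin{itemize}
\item[1)] Suppose that $g$ has a valley $I$ of height $c$ and that $f_h\geq c+1$ on $I$. Then there is a regular $g'$, with fewer jumps than $g$, such that $g\prec g'\ll h$.
\item[2)] Suppose that $h$ has a peak $I$ of height $c$ and that $\bar f_g\leq c-1$ on $I$. Then there is a regular $h'$, with fewer jumps than $h$, such that $g\ll h'\prec h$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove 1). Write $g$ as in \eqref{eq:normal}.

Suppose first that $I=[\alpha_1,\alpha_2]\subset(0,\pi)$, so that $\theta_1\equiv\alpha_1$ and $\theta_2\equiv-\alpha_2$. Increase both angles by $(\alpha_2-\alpha_1)/2$. This is a convex path in $G_2$, and it ends over a matrix $R(\beta)\diamond R(-\beta)$. In complex coordinates $z_1,z_2$ on the two planes, this matrix preserves the quadratic form $\operatorname{Re}(z_1z_2)$. So it commutes with the Hamiltonian flow of that form, which consists of symmetric matrices with eigenvalues $e^{\pm t}$. Multiplying by this flow, we see that the endpoint is a limit of hyperbolic elements. By openness, $R(\theta_1)\diamond R(\theta_2)<k_0$ for a hyperbolic $k_0$ near the endpoint.

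Suppose next that $I$ contains $0$ or $\pi$. It has a single wall, belonging to an angle $\theta_1$. Increase $\theta_1$ to the next multiple of $\pi$. The endpoint is again a limit of hyperbolic elements, so $R(\theta_1)<k_0$ for a hyperbolic $k_0$ near it.

In both cases, the path has no eigenvalue $e^{\sqrt{-1}\alpha}$ with $\alpha\in[0,\pi]\setminus I$. Hence $i(k_0)$ is the value of the profile of the replaced blocks outside $I$. Replace these blocks of $g$ by $k_0$, increase all the other angles by $\varepsilon\geq0$, and call the result $g_\varepsilon'$. For $\varepsilon>0$ we have $g\prec g_\varepsilon'$, using $k\prec k$. The profile of $g_0'$ is $c+1$ on $I$ and is unchanged elsewhere. Thus $g_0'\ll h$. By openness, $g'=g_\varepsilon'$ works for small $\varepsilon>0$.

The proof of 2) is the same, with all angles decreased and all inequalities reversed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} a) from the lemmas}
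The implication ii)$\Rightarrow$iii) follows from (I1) and (I3).

For iii)$\Rightarrow$ii), let $g\ll h$. Arbitrarily close to $g$ and $h$ there are regular elements $g'$ and $h'$ with $g<g'$ and $h'<h$. Since $\ll$ is open, we may therefore assume that $g$ and $h$ are regular. By induction on the total number of jumps, we may further assume that neither part of Lemma~\ref{lem:fill} applies. Then
\begin{itemize}
\item[(V)] every valley of $g$ of height $c$ contains a point where $f_h\leq c$;
\item[(P)] every peak of $h$ of height $c$ contains a point where $\bar f_g\geq c$.
\end{itemize}

If $f_h$ is constant, so is $f_g$. Indeed, otherwise (V), applied to a lowest valley, would contradict $\bar f_g\leq f_h$. In the same way, if $f_g$ is constant, so is $f_h$. In this case both elements are hyperbolic and Lemma~\ref{lem:hyp} applies.

Assume now that neither profile is constant. For $c\in\Z$, the closed set $K_c=\{\bar f_g\geq c\}$ lies in the relatively open set $O_c=\{f_h\geq c\}$. In each component of $O_c$, apply (P) to an interval where $f_h$ is largest. This shows that the component meets $K_c$. In each component of $[0,\pi]\setminus K_c$, apply (V) to an interval where $\bar f_g$ is smallest. This shows that the component is not contained in $O_c$.

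It follows that each component of $O_c$ contains exactly one component of $K_c$. Moreover, it contains $0$, or $\pi$, only if that component of $K_c$ does. Hence $f_g(0)=f_h(0)$. The endpoints of these components in $(0,\pi)$ are exactly the jumps between the heights $c-1$ and $c$. Pairing corresponding endpoints, for all $c$, gives the hypothesis of Lemma~\ref{lem:slide}. So $g\prec h$.

It remains to compare i) and ii). The formula
\[
\Gamma(t)=\gamma_0(t,0)^{-1}P(t)\gamma_1(t,0)P(0)^{-1},\qquad t\in[0,1],
\]
identifies loops $P$ based at $P(0)$ with paths $\Gamma$ from $1$ to $g_0^{-1}P(0)g_1P(0)^{-1}$. By \eqref{eq:product},
\[
A_1^P-A_0=\gamma_0^{-T}A_\Gamma\gamma_0^{-1}.
\]
This proves i)$\Rightarrow$ii). Conversely, ii) gives a loop $P$ which satisfies the inequality in i), but may have a corner at $t=0$. Lemma~\ref{lem:smooth} removes the corner. \qed

\begin{corollary}\label{cor:one}
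For $g\in G_n$, we have $1<g$ if and only if $i_1(g)\geq n$.
\end{corollary}
\begin{proof}
Necessity follows from (I3) and (I4). Conversely, let $i_1(g)\geq n$ and take a regular $g'<g$ close to $g$. By (I2), $f_{g'}(0)\geq n$. The profile of $g'$ has at most $n$ jumps, so it is non-negative. Thus $1\ll g'$, and hence $1<g'<g$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:orbit}}
Necessity follows from Corollary~\ref{cor:one}. For the converse, note that $\gamma(\tau,x)$ fixes pointwise the symplectic plane spanned by $x$ and $J\nabla H(x)$. So it is conjugate to $R(2\pi)\diamond g$ for some $g\in G_{n-1}$. Since $i_1(R(2\pi))=1$, we have $i_1(g)\geq n-1$. By Corollary~\ref{cor:one} and Theorem~\ref{thm:main} a), there is a smooth $2\pi$-periodic matrix $B(t)>0$ whose monodromy is conjugate to $g$. View $B$ as a function on the unit circle of $\R^2$, parametrized by $t\mapsto e^{tJ}(1,0)^T$.

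Fix a smooth $\kappa:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $(z,w)\in\R^2\oplus\R^{2n-2}$, put
\[
\tilde B=\Id+\kappa\Big(\varepsilon\log\frac{|w|}{|z|}\Big)\Big(B\Big(\frac{z}{|z|}\Big)-\Id\Big),\qquad
\tilde H=\frac12|z|^2+\frac12\langle\tilde Bw,w\rangle.
\]
Then $\tilde H$ is homogeneous of degree two and smooth away from the origin. On the support of the cutoff we have $|w|\leq e^{-1/\varepsilon}|z|$. For $|z|=1$, the first and second $w$-derivatives of the cutoff are $O(\varepsilon/|w|)$ and $O(\varepsilon/|w|^2)$. Therefore $\tilde H''=\diag(\Id_2,\tilde B)+O(\varepsilon)$, which is positive definite for small $\varepsilon$.

The circle $\{|z|=1,\ w=0\}$ is a prime closed characteristic of $\{\tilde H=\frac12\}$. Along it $\tilde H''=\diag(\Id_2,B(t))$, so its linearized flow has the required class. \qed

\section{Proof of Theorem~\ref{thm:main} b) and c)}\label{sect:b}
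For a map $P:X\to G$, let $\delta_P(x,T)$ be the defect of the path $\gamma^P(\cdot,x)$ on $[0,T]$. By definition,
\begin{equation}\label{eq:balance}
\int_0^T\lambda_{\min}(A^P(\varphi^tx))\dd t=\rho(\gamma^P(T,x))-\delta_P(x,T).
\end{equation}
In view of Lemma~\ref{lem:average}, we want the defect to grow more slowly than $\rho$. We first show that a finite dimensional family of endpoints can be reached by paths of bounded defect, however far away the endpoints are. We then insert these paths along long orbit segments. Short periodic orbits admit no long flow boxes, and there we use part a).

The constants $C_1,C_2,C_3$ below depend only on $n$ and $d$.

\subsection{Families of paths with bounded defect}
\begin{lemma}\label{lem:short}
Let $Q$ be a compact polyhedron of dimension at most $d$, and $Q_0$ a subpolyhedron which is a strong deformation retract of $Q$. Let $g:Q\to G$ be continuous with $g=1$ on $Q_0$. Then there are paths $w_q:[0,1]\to G$ from $1$ to $g(q)$ such that
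\begin{itemize}
\item $q\mapsto w_q$ is continuous in the $W^{1,1}$ topology, and $w_q$ is constant for $q\in Q_0$;
\item $\delta(w_q)\leq C_1$ for all $q\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
By the polar decomposition, $g(q)=e^Zue^{\theta J}$ in a unique way, with $\theta\in\R$, $u\in\SU(n)$, and $Z$ a symmetric matrix anticommuting with $J$. These data are continuous in $q$. Let $\sigma_q$ be the paths from $1$ to $u(q)$ given by Lemma~\ref{lem:unitary}. Put
\[
\alpha=\frac\pi2\min(1,\|Z\|),\qquad Z_\alpha=e^{\alpha J}Ze^{-\alpha J}.
\]
Consider the following five paths, with parameter $s\in[0,1]$:
\[
e^{s\theta J},\qquad \sigma_q(s),\qquad e^{sZ_\alpha/2}e^{sZ/2},\qquad e^{-s\alpha J},\qquad e^{Z/2}e^{s\alpha J}e^{-Z/2}.
\]
Let $w_q$ be their concatenation in this order, each path being translated on the right so as to start where the previous one ends. The endpoint is
\[
e^{Z/2}\big(e^{\alpha J}e^{-Z/2}e^{-\alpha J}\big)e^{Z_\alpha/2}e^{Z/2}\,u\,e^{\theta J}=e^Zue^{\theta J}.
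\]
The family is continuous, and all five paths are constant for $q\in Q_0$.

The first and fourth paths have defect zero. The second lies in a compact group and has bounded length, so its defect is bounded. If $\|Z\|\geq1$, then $Z_\alpha=-Z$ and the third path is constant. Otherwise it belongs to a fixed compact family of smooth paths. The fifth has a non-negative generator and ends at a conjugate of $e^{\alpha J}$, so its defect is at most $\alpha\leq\pi/2$. Lemma~\ref{lem:defect} now gives the bound.
\end{proof}

\subsection{Lowering the defect along the flow}
\begin{lemma}\label{lem:lower}
Let $\ell\geq1$, let $K\subset X$ be a compact set containing no periodic point of period at most $16\ell$, and let $P_0:X\to G$ be smooth. Then there is a smooth $P:X\to G$ such that
\begin{align}
\delta_P(x,\ell)&\leq\delta_{P_0}(x,\ell)+C_3&&\text{for all }x\in X,\label{eq:all}\\
\delta_P(x,\ell)&\leq C_3&&\text{for all }x\in K.\label{eq:K}
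\end{align}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cover} with $R=4\ell$. It gives transversal discs $S_i$ and sets $F^c\subset E^c$, $c=1,\ldots,d$. For each $c$ and each integer $j$ with $|j|\leq12$, consider the flow box
\[
\Phi:[0,2\ell]\times E^c\to X,\qquad\Phi(t,y)=\varphi^{j\ell+t}y.
\]
There are $25d$ such boxes. Each is embedded, even after a slight extension in time. For $x\in K$, the orbit segment $\varphi^{[0,\ell]}x$ lies in $\Phi([0,2\ell]\times\{y\})$ for one of these boxes and some $y\in F^c$.

Starting from $P_0$, we modify the map once in each box. Let $P$ be the current smooth map, and $\Phi$ the current box. For $y$ in one of the discs, put
\[
\Gamma_y(t)=\gamma^P(t,\varphi^{j\ell}y),\qquad t\in[0,2\ell].
\]
Apply Lemma~\ref{lem:short} to the map $(y,s)\mapsto\Gamma_y(s)$ on each $S_i\times[0,2\ell]$, with $Q_0=S_i\times\{0\}$. We get paths $w_{y,s}$ from $1$ to $\Gamma_y(s)$. Choose a continuous function $s:E^c\to[0,2\ell]$ with compact support and equal to $2\ell$ on $F^c$. Define
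\[
\Gamma_y'(t)=\begin{cases}w_{y,s(y)}\big(t/s(y)\big)&\text{if }0\leq t<s(y),\\ \Gamma_y(t)&\text{if }s(y)\leq t\leq2\ell,\end{cases}
\qquad
P'(\Phi(t,y))=\Gamma_y'(t)\Gamma_y(t)^{-1}P(\Phi(t,y)),
\]
and put $P'=P$ outside the box. Then $\gamma^{P'}(t,\varphi^{j\ell}y)=\Gamma_y'(t)$.

The map $y\mapsto\Gamma_y'$ is continuous into $W^{1,1}$. This holds also where $s(y)=0$, because the length of $w_{y,s}$ tends to zero with $s$. Moreover $P'=P$ for $t=0$, for $t=2\ell$, and for $y$ outside a compact subset of $E^c$. So $P'$ is admissible in the sense of Subsection~\ref{subsect:smooth}.

Consider any orbit segment of length $\ell$. It meets at most two passages through the box. Hence it is cut into at most five pieces. At most two of them are subpaths of some $w_{y,s}$, and on the others $P'=P$. By Lemma~\ref{lem:defect}, each piece of the first kind has defect at most $C_1+2C_0$. The defects of the other pieces add up to at most $\delta_P(x,\ell)+4C_0$, since all defects are non-negative. Therefore
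\[
\delta_{P'}(x,\ell)\leq\delta_P(x,\ell)+2C_1+12C_0.
\]
If the segment lies in the box over a point of $F^c$, then it is a subpath of a single $w_{y,2\ell}$. In that case $\delta_{P'}(x,\ell)\leq C_1+2C_0$.

By Lemma~\ref{lem:smooth}, we may make $P'$ smooth while changing every $\delta_{P'}(x,\ell)$ by at most $1$. Put $C_2=2C_1+12C_0+1$. Each of the $25d$ steps raises each defect by at most $C_2$. For $x\in K$, one of the steps brings the defect down to at most $C_2$. So the lemma holds with $C_3=25dC_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} b) from Lemma~\ref{lem:lower}}
Suppose that $A^P>0$. Then \eqref{eq:dc} follows from Corollary~\ref{cor:one}. By \eqref{eq:balance} and Lemma~\ref{lem:defect}, we have $\rho(\gamma^P(t,x))\geq t\min_X\lambda_{\min}(A^P)$, which gives \eqref{eq:mean}.

Conversely, assume \eqref{eq:dc}, \eqref{eq:mean} and \eqref{eq:finite}. There are $c>0$ and $t_0$ such that
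\begin{equation}\label{eq:growth}
\rho(\gamma(t,x))\geq3ct\qquad\text{for all }t\geq t_0\text{ and }x\in X.
\end{equation}

\emph{Step 1: a uniform bound on periodic orbits.} We claim that, after decreasing $c$, every periodic orbit carries a smooth map $P$ to $G$ with $\lambda_{\min}(A^P)>c$ on that orbit.

Let $x$ have minimal period $\tau\geq\max(t_0,C_1/c)$. Lemma~\ref{lem:short}, with $Q$ an interval, gives a path $w:[0,\tau]\to G$ from $1$ to $\gamma(\tau,x)$ of defect at most $C_1$. The formula $P(\varphi^tx)=w(t)\gamma(t,x)^{-1}$ defines an admissible map on the orbit. By \eqref{eq:balance}, the integral of $\lambda_{\min}(A^P)$ over one period is at least $3c\tau-C_1\geq2c\tau$. Lemmas~\ref{lem:smooth} and \ref{lem:average}, applied on the orbit, give the claim for it.

By \eqref{eq:finite}, only finitely many orbits remain. On each of them the system can be made convex, by \eqref{eq:dc}, Corollary~\ref{cor:one} and part a). Decreasing $c$ proves the claim and preserves \eqref{eq:growth}.

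\emph{Step 2: the choice of scales.} Fix $\ell\geq1$ with
\begin{equation}\label{eq:ell}
c\ell\geq C_3+4C_0+1.
\end{equation}
Let $O$ be the finite union of the periodic orbits of period at most $16\ell$. Since $G$ is simply connected, the maps of Step 1 extend from $O$ to a smooth map $P_0:X\to G$. We have $\lambda_{\min}(A^{P_0})>c$ on an open neighborhood $N$ of $O$.

Write $\rho_0(t,x)=\rho(\gamma^{P_0}(t,x))$. By \eqref{eq:growth}, there is an integer $M\geq1$ such that $T=M\ell$ satisfies $\rho_0(T,x)\geq cT$ for all $x$. The set
\[
K=\{x\in X:\varphi^tx\notin N\text{ for some }t\in[-T,T]\}
\]
is compact and disjoint from $O$. Let $P$ be given by Lemma~\ref{lem:lower} for $\ell$, $K$ and $P_0$.

\emph{Step 3: the estimate.} We claim that for all $x\in X$,
\begin{equation}\label{eq:block}
\delta_P(x,T)\leq\rho_0(T,x)-cT+M(C_3+2C_0).
\end{equation}
Put $x_j=\varphi^{j\ell}x$ for $0\leq j<M$. By Lemma~\ref{lem:defect}, $\delta_P(x,T)\leq\sum_j\delta_P(x_j,\ell)+MC_0$.

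If all the $x_j$ lie in $K$, then \eqref{eq:block} follows from \eqref{eq:K} and $\rho_0(T,x)\geq cT$. Otherwise, the whole segment $\varphi^{[0,T]}x$ lies in $N$, so that $\delta_{P_0}(x,T)\leq\rho_0(T,x)-cT$. By \eqref{eq:all} and Lemma~\ref{lem:defect},
\[
\sum_j\delta_P(x_j,\ell)\leq\sum_j\delta_{P_0}(x_j,\ell)+MC_3\leq\delta_{P_0}(x,T)+M(C_0+C_3),
\]
and \eqref{eq:block} follows again.

Add \eqref{eq:block} over $k$ consecutive segments of length $T$. Using Lemma~\ref{lem:defect}, \eqref{eq:quasi} and \eqref{eq:ell}, we get
\[
\delta_P(x,kT)\leq\rho_0(kT,x)-k\big(cT-M(C_3+2C_0)-2C_0\big)\leq\rho_0(kT,x)-k.
\]
The difference between $\rho_0(kT,x)$ and $\rho(\gamma^P(kT,x))$ is bounded independently of $k$ and $x$. So, for large $k$, \eqref{eq:balance} gives
\[
\int_0^{kT}\lambda_{\min}(A^P(\varphi^tx))\dd t>0\qquad\text{for all }x\in X.
\]
By Lemma~\ref{lem:average}, there is a smooth $\theta$ such that the change of variables $e^{\theta J}P$ makes the system convex. \qed

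\subsection{Proof of Theorem~\ref{thm:main} c)}
Let $\varepsilon>0$. Since there is no periodic orbit, Lemma~\ref{lem:lower} applies with $K=X$ and any $\ell\geq1$. Take $\ell\geq(C_3+C_0)/\varepsilon$. By Lemma~\ref{lem:defect} and \eqref{eq:balance}, there are a smooth $P_1$ and a constant $C$ such that
\[
\int_0^{k\ell}\lambda_{\min}(A_1^{P_1}(\varphi^tx))\dd t\geq\rho(\gamma_1(k\ell,x))-\varepsilon k\ell-C\qquad\text{for all }k\geq1,\ x\in X.
\]
Conjugation by $D=\diag(\Id_n,-\Id_n)$ replaces a generator $A$ by $-DAD$ and changes the sign of $\rho$. Applying the same argument to $-DA_0D$, and enlarging $C$, we obtain a smooth $P_0$ such that
\[
\int_0^{k\ell}\lambda_{\max}(A_0^{P_0}(\varphi^tx))\dd t\leq\rho(\gamma_0(k\ell,x))+\varepsilon k\ell+C.
\]
For small $\varepsilon$ and large $k$, the first integral exceeds the second for every $x$. Apply Lemma~\ref{lem:average} with $b=\lambda_{\max}(A_0^{P_0})$. After multiplying $P_1$ by some $e^{\theta J}$, we have $A_1^{P_1}-A_0^{P_0}>0$. With $P=P_0^{-1}P_1$, formula \eqref{eq:gauge} gives
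\[
A_1^P-A_0=P_0^T\big(A_1^{P_1}-A_0^{P_0}\big)P_0>0.
\]
This completes the proof. \qed

\appendix
\section{Appendix}
\subsection{Smoothing a change of variables}\label{subsect:smooth}
A continuous map $P:X\to G$ is \emph{admissible} if the paths $t\mapsto P(\varphi^tx)$, $t\in[0,1]$, belong to $W^{1,1}$ and depend continuously on $x$ in that topology.

\begin{lemma}\label{lem:smooth}
Every admissible map is a uniform limit of smooth maps which converge in $W^{1,1}$ along orbit segments of any fixed length, uniformly in the starting point. If $X$ is a circle, $P$ is piecewise smooth and $A_1^P-A_0\geq\varepsilon\Id$ off the corners for some $\varepsilon>0$, then there is a smooth $P'$ with $A_1^{P'}-A_0>0$.
\end{lemma}
\begin{proof}
Regard $P$ as matrix valued and put $P_r(x)=\int\eta_r(t)P(\varphi^tx)\dd t$, where $\eta_r\geq0$ is a mollifier. The restrictions of $P$ to orbit segments form a compact subset of $W^{1,1}$. So $P_r\to P$ in the stated sense as $r\to0$. For fixed $r$, replace $P$ in the integral by a smooth uniform approximation. This makes $P_r$ smooth, and changes $P_r$ and $\dot P_r$ as little as we wish. Finally, compose with a smooth retraction onto $\Sp(2n,\R)$ and take the lift to $G$ which is close to $P$.

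In the second assertion, $\dot P_r(t)$ is an average of nearby values of the bounded function $\dot P$. So the new matrix $A_1^{P'}-A_0$ differs by $o(1)$, uniformly, from an average of nearby values of $A_1^P-A_0$.
\end{proof}

\subsection{Homotopies of bounded length in $\SU(n)$}
Give $\SU(n)$ a bi-invariant metric. For an $H^1$ path $\sigma:[0,1]\to\SU(n)$, put $\|\sigma\|=(\int_0^1|\dot\sigma|^2\dd s)^{1/2}$. This bounds the length of $\sigma$ and is subadditive under pointwise products.

\begin{lemma}\label{lem:unitary}
Let $(Q,Q_0)$ be as in Lemma~\ref{lem:short}, and let $u:Q\to\SU(n)$ be continuous with $u=1$ on $Q_0$. There is an $H^1$-continuous family of paths $\sigma_q$ from $1$ to $u(q)$, constant for $q\in Q_0$, such that $\|\sigma_q\|$ is bounded in terms of $n$ and $d$ only.
\end{lemma}
\begin{proof}
We may assume $n\geq2$. Let $\Omega$ be the space of based $H^1$ loops, and put $\Omega^a=\{\|\sigma\|\leq a\}$. Since $\SU(n)$ has positive Ricci curvature, all sufficiently long geodesics have Morse index greater than $d$. By Morse theory \cite[\S\S16--21]{Mil63}, the pair $(\Omega,\Omega^a)$ is $d$-connected for every sufficiently large regular value $a$.

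The required family is a section of the pullback by $u$ of the path fibration. Since $Q$ deforms onto $Q_0$, there is a section which is constant over $Q_0$. Triangulate $(Q,Q_0)$ so finely that $u$ maps each simplex into a small ball. Over each simplex there is then a continuous family of paths $\kappa_q$ from $1$ to $u(q)$ with $\|\kappa_q\|\leq b$, where $b=b(n)$. The map $\sigma\mapsto\sigma\kappa_q^{-1}$ trivializes the bundle over that simplex, and changes $\|\sigma\|$ by at most $b$.

We improve the section by induction over the skeleta, keeping it fixed over $Q_0$. Put $a_{-1}=0$, and suppose that $\|\sigma_q\|\leq a_{j-1}$ on the $(j-1)$-skeleton. Fix a large regular value $a\geq a_{j-1}+b$. Over a $j$-simplex $\Delta$ not in $Q_0$, the section is a map $(\Delta,\partial\Delta)\to(\Omega,\Omega^a)$. It can be deformed into $\Omega^a$ relative to $\partial\Delta$. Extend these deformations to a homotopy of sections over $Q$. Now $\|\sigma_q\|\leq a_j:=a+b$ on the $j$-skeleton. The final bound $a_d$ depends only on $n$ and $d$.
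\end{proof}

\subsection{Covering by long flow boxes}
The following lemma is a version of the covering theorems of \cite{BLR08,KR17}. The induction on dimension follows \cite{KR17}.

\begin{lemma}\label{lem:cover}
Let $R\geq4$, and let $K\subset X$ be a compact set containing no periodic point of period at most $4R$. There are closed $(d-1)$-dimensional discs $S_1,\ldots,S_N$ transversal to the flow, open subsets $E^1,\ldots,E^d$ of the disjoint union of their interiors, and compact sets $F^c\subset E^c$, such that
\begin{itemize}
\item for each $c$, the map $(t,y)\mapsto\varphi^ty$ is injective on $[0,R]\times E^c$;
\item $K\subset\bigcup_{c=1}^d\varphi^{[-3R,3R]}F^c$.
\end{itemize}
\end{lemma}
\begin{proof}
By compactness, there is $\eta>0$ such that $\operatorname{dist}(\varphi^tx,x)>\eta$ whenever $\operatorname{dist}(x,K)\leq\eta$ and $1\leq|t|\leq4R$. Choose small transversal discs $S_i$ centered at points of $K$, and compact sets $S_i'\subset\operatorname{int}S_i$, with three properties:
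\begin{itemize}
\item the flow is injective on $[-2R,2R]\times S_i$;
\item $\varphi^tS_i$ has diameter less than $\eta/2$ for $|t|\leq2R$;
\item the sets $\varphi^{(-1,1)}S_i'$ cover $K$.
\end{itemize}
Let $T_{ij}=\{t\in[-2R,2R]:\varphi^tS_j\cap S_i\neq\emptyset\}$. Suppose that $t,t'\in T_{ij}$, and take $y\in S_j$ with $\varphi^ty\in S_i$. Then $\operatorname{dist}(\varphi^ty,\varphi^{t'}y)<\eta$, so $|t-t'|<1$. We can therefore choose $R_{ij}\in[R,2R]$ with $\pm R_{ij}\notin T_{ij}$.

Take any open sets $V_i\subset S_i$ with $S_i'\subset V_i$ and $\bar V_i\subset\operatorname{int}S_i$. Define successively
\[
E_i=V_i\setminus\bigcup_{j<i}\varphi^{[-R_{ij},R_{ij}]}\bar E_j,\qquad E=\bigsqcup_iE_i.
\]
Then $E$ is open and the flow is injective on $[0,R]\times E$. Let $B$ be the union of the orbits that meet some $\partial V_i$, boundaries being taken in the discs.

We claim that $\partial E_i\subset B$, and argue by induction on $i$. Let $y\in\partial E_i\setminus\partial V_i$. Then $y\in V_i\setminus E_i$. So $y=\varphi^ty'$ with $j<i$, $y'\in\bar E_j$ and $|t|<R_{ij}$. If $y'$ were in $E_j$, then $\varphi^{(-R_{ij},R_{ij})}E_j$ would be a neighborhood of $y$ disjoint from $E_i$, which is impossible. Hence $y'\in\partial E_j\subset B$, and the claim follows.

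Consequently, every point of $S_i'\setminus B$ lies in $\varphi^{[-2R,2R]}E$. Thus
\begin{equation}\label{eq:almost}
K\setminus B\subset\varphi^{(-3R,3R)}E.
\end{equation}

We now make $d$ choices $(V_i^c)_i$, giving sets $E^c$ and $B^c$, such that $B^1\cap\cdots\cap B^d=\emptyset$. We use two theorems on the dimension of separable metric spaces \cite[Chapter III]{HW41}. First, a countable union of closed sets of dimension at most $k$ has dimension at most $k$. Second, if $\dim Z\leq k$ with $k\geq0$, then every closed set has arbitrarily small open neighborhoods $V$ with $\dim(\partial V\cap Z)\leq k-1$.

Put $Z_i^c=S_i\cap B^1\cap\cdots\cap B^c$. These sets are $\sigma$-compact, and $Z_i^0=S_i$ has dimension $d-1$. Suppose that $\dim Z_i^{c-1}\leq d-c$ for all $i$. Choose $V_i^c$ so that $Y_i=\partial V_i^c\cap Z_i^{c-1}$ has dimension at most $d-c-1$. The set $Z_i^c$ consists of the points of $S_i$ whose orbits meet some $Y_j$. Splitting the time axis into short closed intervals, we write it as a countable union of compact sets, each homeomorphic to a subset of some $Y_j$. Hence $\dim Z_i^c\leq d-c-1$.

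For $c=d$, all the sets $Z_i^d$ are empty, and so is $B^1\cap\cdots\cap B^d$. By \eqref{eq:almost}, the open sets $\varphi^{(-3R,3R)}E^c$ cover $K$. Compactness of $K$ gives the sets $F^c$.
\end{proof}

\end{document}
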